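\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tm}{\tilde m}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Conditional stability of type II blow up]{Type II blow up for the critical wave equation on $\R^{3+1}$: stability in co-dimension two and its failure in co-dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the stability theorem of Burzio and Krieger for the type II solutions of $\Box u=-u^5$ with scaling law $\lambda(t)=t^{-1-\nu}$. For $0<\nu<\frac13$ we prove its existence and regularity assertions by integrating along characteristics, and we show that the blow up persists on a Lipschitz manifold of co-dimension two. We also show that its concluding assertion, persistence of the blow up in co-dimension one, is false.
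\end{abstract}

\maketitle

\section{Introduction}

We consider radial solutions of
\begin{equation}\label{eq:nlw}
\Box u=-u^5,\qquad \Box=-\p_t^2+\triangle,
\end{equation}
on $\R^{3+1}$, and write $r=|x|$, $u[t]=(u(t),u_t(t))$. A solution is of type II if its energy norm stays bounded on its life span. By \cite{DKM}, it then splits into a regular part and signed copies of the ground states
\[
W_\lambda(x)=\lambda^{\frac12}W(\lambda x),\qquad W(x)=(1+r^2/3)^{-\frac12}.
\]
Examples with one bubble and $\lambda(t)=t^{-1-\nu}$ were built in \cite{KST}, \cite{KS}. According to Burzio and Krieger \cite[Theorem 2.1]{BK}, for small $\nu$ this blow up survives all small, slightly smoother perturbations obeying one scalar condition.

We treat this question by elementary means, and the outcome differs from \cite{BK} in an essential point. The existence and regularity assertions of that theorem are true, and we prove them. \emph{The stability of the blow up under one condition is false.} We give a counterexample, and prove stability under two conditions for the same class of perturbations.

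\subsection{The solutions to be perturbed}
Time runs backward, from $t_0$ to $0$. Put
\[
\cE(h,t)=\int_{|x|\le t}\big(|\nabla_{t,x}h|^2+h^6\big)\,dx .
\]
We use the following output of the construction in \cite{KST}, \cite{KS}; see also the summary in \cite[Section 2]{K}.

\begin{thm}[\cite{KST}, \cite{KS}]\label{thm:KST}
Let $\nu,\delta_e>0$, $N_0\gg1$ and $\lambda(t)=t^{-1-\nu}$. There is a radial solution $u_\nu=W_{\lambda(t)}+\eta$ on some slab $(0,\bar t\,]\times\R^3$, locally of class $H^{1+\frac\nu2-}\times H^{\frac\nu2-}$, with
\begin{equation}\label{eq:vanish}
\lim_{t\to0}\cE(\eta,t)=0 .
\end{equation}
Its energy outside the light cone is so small that $|u_\nu|\le\delta_er^{-\frac12}$ for $r\ge t$. For $r\le t$ we have $\eta=\eta_e+\eps$, where
\[
|\eta_e|\lesssim\lambda^{\frac12}(\lambda t)^{-2}(1+\lambda r).
\]
The remainder $\eps$ is defined on the whole slab, and
\begin{gather}
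\|\eps[t]\|_{H^{1+\frac\nu2-}\times H^{\frac\nu2-}}\lesssim t^{N_0},\notag\\
|\Box\eps|\lesssim\lambda^2|\eps|+|\eps|^5+r^{-1}|t-r|^{-\frac12}\qquad(r\le2\bar t\,).\label{eq:rem}
\end{gather}
\end{thm}

Here \eqref{eq:rem} is a crude form of the equation defining $\eps$. Its last term majorises the error of the approximate solution, continued past the cone, whose worst singularity is $|t-r|^{\frac{\nu-1}2}$ up to logarithms. We fix $\delta_e$ as a small absolute constant.

\subsection{The effect of a perturbation on the scale}\label{sec:heur}
The following heuristic explains the results and is not used in the proofs. For $r\gg\lambda^{-1}$ we have $rW_\lambda\approx\sqrt3\lambda^{-1/2}$. Outside the bubble, $ru$ therefore behaves like a one-dimensional free wave with a Neumann condition:
\[
ru\approx G(t+r)+G(t-r),\qquad 2G(t)=\sqrt3\,\lambda(t)^{-\frac12}.
\]
A perturbation in $H^{\frac32+}\times H^{\frac12+}$ adds a $C^1$ function to $G$. The new scale $\tilde\lambda$ should thus obey
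\[
\tilde\lambda(t)^{-\frac12}\approx t^{\frac{1+\nu}2}-c+O(t),
\]
with $c$ a functional of the data. If $c=0$ and $\nu<1$, the scaling law is preserved. If $c>0$, the bubble collapses too early. The condition $c=0$ comes on top of the one which suppresses the exponential instability of $W$.

\subsection{Earlier work on conditional stability}
Krieger, Nakanishi and Schlag \cite{KNS} constructed a co-dimension one manifold of solutions staying near the ground states. Their result does not prescribe the scale and is consistent with ours. The closest work to the present one, besides \cite{BK}, is Krieger's proof \cite{K} that $u_\nu$ is stable in co-dimension three for small $\nu$. The growth of the resonant mode, which drives our counterexample, was identified there at the linear level. Both \cite{K} and \cite{BK} use a Fourier parametrix and a many-fold re-iteration. The latter also constructs a two parameter family of approximate solutions, intended to remove two of the three conditions. For the principle that radiation governs the scale, see \cite{J}, \cite{JLR}.

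\subsection{The linearised operator}
Let $V=5W^4$ and $\cL=-\p_R^2-V(R)$ on $L^2(0,\infty)$, with Dirichlet condition. By \cite[Section 4]{KST}, $\cL$ has one negative eigenvalue $-\kappa^2$, with a positive, normalised, exponentially decaying eigenfunction $\phi_d$. On $\phi_d^\perp$ it is non-negative with absolutely continuous spectrum. The solutions of $\cL f=0$, $f(0)=0$ are the multiples of
\[
Z(R)=\sqrt3\,R(R^2-3)(R^2+3)^{-\frac32}.
\]
We have $\int_0^\infty Z\phi_d\,dR=0$, $Z(1)=-\sqrt3/4$ and $Z(\infty)=\sqrt3$.

\subsection{The class of data perturbations}
We shall work in the space $\cD$ of pairs $d=(d_0,d_1)\in C^1\times C^0([0,\infty))$ with
\[
d_0(0)=d_1(0)=0,\qquad\|d\|:=\sup\big(|d_0|+|d_0'|+|d_1|\big)<\infty .
\]
The \emph{solution with perturbation $d$} is the one with data $u_\nu[t_0]+d/r$. Two directions are distinguished:
\[
e_+=\big(0,-\phi_d(\lambda(t_0)r)\big),\qquad e_0=\chi(r)\big(Z(\lambda(t)r),\p_t[Z(\lambda(t)r)]\big)\big|_{t=t_0},
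\]
where $\chi$ is a smooth cutoff equal to $1$ on $[0,t_0]$.

The distorted Fourier transform is needed only to translate the coordinates of \cite{BK}. Let $\phi(R,\xi)$, $\rho(\xi)$ and $\cK$ be the generalised eigenfunctions, spectral density and transference operator of $\cL$. We recall from \cite[Sections 4, 5]{KST}:
\begin{itemize}
\item $\rho\simeq\xi^{-1/2}$ and $|\phi|\lesssim1$ for $\xi\le1$, while $\rho\simeq\xi^{1/2}$ for $\xi\ge1$.
\item $\cK_{dd}$ is a constant, and $\cK_{cd}$, $\cK_{dc}$ are given by a bounded, rapidly decaying function of $\xi$.
\item $\cK_{cc}$ is bounded on each $L^2(\langle\xi\rangle^s\rho\,d\xi)$. Its kernel is $\rho(\xi')F(\xi,\xi')/(\xi-\xi')$, where $F$ is Lipschitz on bounded sets, $F(0,0)=0$, and $F$ decays rapidly in $\xi$, uniformly for $\xi'\le1$.
\end{itemize}
For fixed $t_0$ and small $\delta_0>0$, the norm of the space $\tilde S=\tilde S_1\times\tilde S_2$ of \cite{BK} is equivalent to
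\[
\|\langle\xi\rangle^{1+2\delta_0}\xi^{-\delta_0}x_0\|_{L^2_{d\xi}}+\|\langle\xi\rangle^{\frac12+2\delta_0}\xi^{-\delta_0}x_1\|_{L^2_{d\xi}}.
\]
A triple $\bx=(x_0,x_1,x_{0d})\in\tilde S\times\R$ and a number $x_{1d}$ define $(\epsilon_0,\epsilon_1)$ by
\begin{equation}\label{eq:data}
\begin{gathered}
R\epsilon_0=x_{0d}\phi_d+\int_0^\infty x_0\phi\rho\,d\xi,\qquad -r\epsilon_1=y_d\phi_d+\int_0^\infty y\phi\rho\,d\xi,\\
(y_d,y)=(x_{1d},x_1)+(1+\nu)t_0^\nu\,\cK(x_{0d},x_0),\qquad R=\lambda(t_0)r.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:data}
We have $(\epsilon_0,\epsilon_1)\in H^{\frac32+2\delta_0}_{loc}\times H^{\frac12+2\delta_0}_{loc}$ and $(r\epsilon_0,r\epsilon_1)=D\bx+x_{1d}e_+$, with $D:\tilde S\times\R\to\cD$ linear and bounded. There is $\bx^0\neq0$ with $e_0-D\bx^0\in\R e_+$.
\end{lem}

\begin{proof}
By Cauchy--Schwarz, $\rho x_0$ and $\rho x_1$ are integrable on $(0,1)$. We first check that $\cK_{cc}:\tilde S_1\to\tilde S_2$ is bounded. For $x_0$ supported in $\xi\ge1$ this follows from the quoted boundedness. If $x_0$ is supported in $\xi\le1$, then $\cK_{cc}x_0$ decays rapidly for $\xi\ge2$. For $\xi\le2$ it is a bounded function plus the Hilbert transform of $F(\xi,\xi)\rho x_0=O(|x_0|)$, and that transform is bounded on $L^2(|\xi|^{-2\delta_0}d\xi)$. Hence $y\in\tilde S_2$.

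In \eqref{eq:data}, the frequencies $\xi\le1$ give odd functions of $R$ which are bounded with all derivatives, by the equation for $\phi$. The frequencies $\xi\ge1$ give odd functions in $H^{\frac32+2\delta_0}(\R)$ and $H^{\frac12+2\delta_0}(\R)$, by Plancherel and interpolation with the domain of $\cL$. Sobolev embedding yields the first two claims. Finally, the components of $e_0$ are odd test functions. Their transforms are bounded and rapidly decaying, so $e_0$ has the form \eqref{eq:data}.
\end{proof}

\section{The main theorems and outline of the proof}

\subsection{The main theorems}
Assume $0<\nu<\frac13$ and that $t_0$ is small, depending on $u_\nu$. Let $\mathcal B_{\delta_1}$ be the ball of radius $\delta_1$ about $0$ in $\tilde S\times\R$.

\begin{thm}\label{thm:A}
There are $\delta_1>0$ and Lipschitz functions $\gamma_1,\gamma_2:\mathcal B_{\delta_1}\to\R$, vanishing at $0$, with the following properties.

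\emph{(a)} For $\bx\in\mathcal B_{\delta_1}$ and $x_{1d}=\gamma_1(\bx)$, the pair \eqref{eq:data} lies in $H^{\frac32+2\delta_0}_{loc}\times H^{\frac12+2\delta_0}_{loc}$, and the solution $\tilde u$ with data $u_\nu[t_0]+(\epsilon_0,\epsilon_1)$ exists on $(0,t_0]\times\R^3$. It satisfies
\[
\tilde u=W_{\lambda(t)}+\epsilon,\qquad\epsilon[t]\in H^{1+\frac\nu2-}_{loc}\times H^{\frac\nu2-}_{loc}.
\]

\emph{(b)} The set $\{\gamma_2=0\}$ is a Lipschitz hypersurface. On it $\cE(\tilde u-u_\nu,t)\lesssim t^{1-\nu}$, and hence $\cE(\epsilon,t)\to0$ as $t\to0$.
\end{thm}

Part (a) contains every displayed assertion of \cite[Theorem 2.1]{BK}, with $\tilde\lambda=\lambda$. Since it requires no smallness of $\epsilon$, it does not say that $\tilde u$ blows up. The last sentence of that theorem claims that the blow up of Theorem~\ref{thm:KST} persists. This means the analogue of \eqref{eq:vanish}, which \cite[Theorem 5.1]{BK} asserts for all small $\bx$. No choice of $\gamma_1$ achieves it.

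\begin{thm}\label{thm:B}
There is an open set $\mathcal O\subset\tilde S\times\R$, with $0$ in its closure, such that the following holds for all $\bx\in\mathcal O$ and all $x_{1d}\in\R$. If the solution $\tilde u$ with data $u_\nu[t_0]+(\epsilon_0,\epsilon_1)$ exists on $(0,t_0]\times\R^3$, then
\[
\tilde u(t,r)\le Ct^{\frac{\nu-1}2}\qquad\text{for $r\le t$ and all small $t$}.
\]
Consequently $\liminf_{t\to0}\cE(\tilde u-W_{\tilde\lambda(t)},t)>0$ whenever $t\tilde\lambda(t)\to\infty$.
\end{thm}

Solutions are understood in the Duhamel sense, locally bounded in time with values in $H^{1+\theta}_{loc}$ for some $\theta>0$. By persistence of regularity, this includes the Shatah--Struwe solutions with the above data.

\begin{rem}
In the model of Section~\ref{sec:heur}, the two parameter family of \cite{BK} changes $G$ by functions vanishing at $0$, so it cannot alter $c$. We therefore believe that the step which fails is the solvability of both vanishing conditions in \cite[Proposition 4.2]{BK}. Theorem~\ref{thm:B} does not depend on this diagnosis.
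\end{rem}

\subsection{Outline of the proof}
Both theorems rest on one linear estimate, Proposition~\ref{prop:key}. Once a multiple of $Z$ is split off, it bounds the first derivatives of a perturbation by its data, the source and the unstable mode. A contraction then gives Theorem~\ref{thm:A}(b). The same estimate, with a modulated scale, produces solutions which collapse too early. Since $\phi_d>0$, solutions are ordered by $x_{1d}$, and comparison gives Theorem~\ref{thm:A}(a) and Theorem~\ref{thm:B}. No stability result or lemma of \cite{K}, \cite{BK} is used.

Several devices are borrowed. The use of positivity of the propagator follows John \cite{Jo}. Deriving a linear estimate from a Liouville theorem is customary in gluing constructions such as \cite{DFM}, and our Liouville theorem is related to the rigidity of non-radiating solutions in \cite{DKM}. The shooting argument is Wa\.zewski's, as used in \cite{CMM}. The Neumann limit of a resonant potential is classical \cite{AGHH}.

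Implicit constants may depend on $u_\nu$. They depend on $t_0$ only where indicated.

\section{Pointwise bounds in the light cone}

Let $K=\{0\le r\le t,\ 0<t\le t_0\}$ and $K_{t_1}=K\cap\{t\ge t_1\}$. For $m>0$ put
\[
Q_m(r)=rW_{m^{-2}}(r)=\frac{\sqrt3\,mr}{\sqrt{3m^4+r^2}},\qquad k_m(r)=\frac{m^2}{(m^2+r)^2}.
\]
Then $\p_mQ_m=Z(r/m^2)$, and
\begin{equation}\label{eq:Q}
\frac{Q_m}r\simeq\frac m{m^2+r},\qquad|\p_m^j(Q_m-\sqrt3m)|\lesssim m^{3-j}k_m\quad(j\le3).
\end{equation}
We write $\mu=m^2$. Except in Section~\ref{sec:lin}, $m=m(t)=t^{\frac{1+\nu}2}$, so that $\mu=1/\lambda$ and $m/t$ is decreasing in $t$.

With odd extensions and $s=t_0-t$, the free wave with data $d$ is
\[
Sd=\frac12\big(d_0(r+s)+d_0(r-s)\big)-\frac12\int_{r-s}^{r+s}d_1,\qquad|Sd|\lesssim\|d\|\min(r,1).
\]
The radial solution of $-\Box h=F$, $h[t_0]=d/r$ is $h=r^{-1}Sd+\cI F$, where
\begin{gather*}
\cI F(t,r)=\frac1{2r}\iint_{\Delta(t,r)}r'F\,dr'dt',\\
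\Delta(t,r)=\{t-r\le t'-r'\le t+r\le t'+r',\ t'\le t_0\}.
\end{gather*}
The operator $\cI$ preserves positivity, and in $K$
\begin{equation}\label{eq:I}
|\cI F(t,r)|\le\int_t^{t_0}(t'-t)\sup_{r'\le t'}|F(t',r')|\,dt'.
\end{equation}

\begin{lem}\label{lem:bdd}
In $K$ we have
\begin{equation}\label{eq:eta}
|\eta|\lesssim mt^{-2}(\mu+r)\lesssim m/t\lesssim W_\lambda .
\end{equation}
A solution on $(0,t_0]$ with perturbation $d\in\cD$ is bounded on each $K_{t_1}$, $t_1>0$.
\end{lem}

\begin{proof}
The sections $r'=\text{const}$ of $\Delta(t,r)$ have length at most $2\min(r,r')$. So on bounded sets $\cI(r^{-\sigma})\lesssim1+r^{2-\sigma}$ for $\sigma<3$, $\sigma\ne2$. Suppose that $|h|\lesssim1+\cI(|h|^5)$ and $|h|\lesssim r^{-\gamma}$ with $\gamma<\frac12$. If $5\gamma>2$, we may replace $\gamma$ by $5\gamma-2$, which multiplies $\frac12-\gamma$ by five. After finitely many steps $5\gamma<2$ (equality is avoided by a slight increase of $\gamma$), and then $h$ is bounded. The same holds for the Duhamel operator starting from $t=0$.

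Radial $H^{1+\theta}$ functions are $O(r^{\theta-\frac12})$ for $0<\theta<\frac12$. Thus \eqref{eq:rem} gives $|\Box\eps|\lesssim|\eps|^5+r^{-1}|t-r|^{-1/2}$. The last term has a bounded Duhamel integral from $t=0$, because $t'+r'$ ranges there over an interval of length at most $2r$. Since $\eps$ has zero data at $t=0$, the first paragraph shows that it is bounded on $\{t+r\le2\bar t\,\}$. As $m\mu t^{-2}=t^{\frac{3\nu-1}2}\ge1$, we get \eqref{eq:eta}. For the last claim take $h=u-u_\nu$.
\end{proof}

By \eqref{eq:I} and Picard iteration, each $d\in\cD$ yields a unique solution $u$ in the cone, which continues as long as it stays bounded. The function $v=r(u-u_\nu)$ belongs to $C^1(K_{t_1})$ and depends continuously on $d$. The difference of two solutions satisfies
\begin{equation}\label{eq:comp}
h=h_0+\cI(qh),\qquad h=u-u',\quad q=\frac{u^5-u'^5}{u-u'}\ge0,
\end{equation}
with $h_0$ a free wave. The Neumann series shows that $h_0\ge0$ implies $h\ge0$. Since $Se_+\ge0$, \emph{the solution with perturbation $d+\alpha e_+$ is non-decreasing in $\alpha$.}

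\begin{lem}\label{lem:one}
Let $t_2\le t_0$. The following hold in $K\cap\{t\le t_2\}$, as long as $u$ exists.

\emph{(a)} The free wave with data $(ru_\nu)[t_2]-(Q_{m(t_2)},0)$ at time $t_2$ is $O(rm/t)$.

\emph{(b)} If $u\le Am/t+\cI(1_{t'\le t_2}u_+^5)$, with $u$ locally bounded and $t_0$ small depending on $A$, then $u\le2Am/t$.

\emph{(c)} A solution with perturbation $\|d\|\le1$ satisfies $u\ge-Cm/t$.
\end{lem}

\begin{proof}
(a) The data are $(r\eta)[t_2]+(0,\dot m(t_2)Z)$, and the second pair contributes $O(rm/t)$. By \eqref{eq:Q} and \eqref{eq:eta},
\[
(\p_t^2-\p_r^2)(r\eta)=r(u_\nu^5-W_\lambda^5)-\p_t^2Q_{m(t)}=O(m/t^2).
\]
The sections $t'=\text{const}$ of $\Delta(t,r)$ have length at most $2r$. So the free wave with data $(r\eta)[t_2]$ is $r\eta+O(rm/t)$.

(b) As long as $u\le2Am/t$, \eqref{eq:I} bounds the integral term by $(2A)^5\frac mt\int_0^{t_0}s^{2\nu-1}ds$, which is less than $\frac12Am/t$. Conclude by continuity.

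(c) Since $Q_m$ is odd and increasing, $S(Q_{m(t_0)},0)\ge0$. By (a), we may apply (b) to $-u$ with $t_2=t_0$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $u$ be a solution in $K$ with small perturbation $d$, and suppose $|u(t,t)|\lesssim m/t$. Then $u$ extends to a solution on $(0,t_0]\times\R^3$, which differs from the free evolution of its data by an element of $H^2_{loc}\times H^1_{loc}$.
\end{lem}

\begin{proof}
Let $r\ge t$ and $p=(t+r)/2$. Then $\Delta(t,r)\cap K$ is $\Delta(p,p)$ if $p\le t_0$, and is empty otherwise. So $v=r(u-u_\nu)$ has to solve
\[
v=Sd+1_{p\le t_0}(v-Sd)(p,p)+\frac12\iint_{\Delta(t,r)\setminus K}r'\big[(u_\nu+v/r')^5-u_\nu^5\big].
\]
The first two terms are known and are $O((\|d\|+t_0^{\nu/2})r^{1/2})$. On the domain of integration $r'\ge r/2$, whence $\iint r'^{-3/2}\lesssim r^{1/2}$. On the set $\sup r^{-1/2}|v|\le\delta_e$ the right side thus has Lipschitz constant $O(\delta_e^4)$, and it has a fixed point.

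The extended $u$ is bounded for $t\ge t_1>0$, and $v$ is $C^1$. Hence $u$ and $u^5$ are locally bounded in time with values in $H^1_{loc}$. The energy inequality gives the last claim.
\end{proof}

\section{The linear estimate}\label{sec:lin}

In this section $m\in C^1([t_1,t_0])$, $t_1>0$, is any positive function which is \emph{$\delta$-slow}:
\[
|\dot\mu|\le\delta,\qquad\mu\le\delta t,\qquad\int_{t_1}^{t_0}\dot m^2\,dt\le1 .
\]
Put $R=r/\mu(t)$. Let $\|f\|_*$ be the supremum of $\int_\ell|f|\,dr$ over all segments $\ell\subset K_{t_1}$ on which $dt/dr=\sigma\in\{0,\pm1\}$. Along such a segment
\[
\frac d{dr}\,\frac r{\mu+r}\ge k_m-2|\sigma\dot m|k_m^{1/2}\ge\frac12k_m-2\sigma^2\dot m^2,
\]
and therefore
\begin{equation}\label{eq:k}
\|k_m\|_*\le6 .
\end{equation}
Consider $z\in C^1(K_{t_1})$ and continuous $\zeta$, $f$, $b=b(t)$ satisfying, in distributions,
\begin{equation}\label{eq:sys}
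\begin{gathered}
z_t=\zeta-bZ(R),\qquad\zeta_t=z_{rr}+\mu^{-2}V(R)z+f,\\
z(t,0)=z(t,\mu(t))=0 .
\end{gathered}
\end{equation}
The size and the unstable component of the solution are
\[
N(t)=\max_{r\le t}\big(|\zeta|+|z_r|\big),\qquad a(t)=\int_0^{t/\mu}\Big(\frac{\kappa z}\mu-\zeta\Big)\phi_d(R)\,dR .
\]
Note that $|z|\le Nr$ and $|a|\lesssim N$.

\begin{prop}\label{prop:key}
If $\delta$ is below an absolute constant, then, with absolute implicit constants,
\begin{gather}
|b|\le3N,\qquad|\mu\dot a+\kappa a|\lesssim\delta N+\|f\|_*,\label{eq:ode}\\
\sup N\lesssim N(t_0)+\|f\|_*+\sup|a|.\label{eq:key}
\end{gather}
\end{prop}

The proof uses the following rigidity statement. In it, $T=+\infty$ is the remote past of our evolution.

\begin{lem}\label{lem:liou}
Let $z$ be Lipschitz on $[0,\infty)^2$, let $b=b(T)$ be bounded, and put $\zeta=z_T+bZ$. Assume
\begin{gather*}
\zeta_T+\cL z=0,\qquad z(T,0)=z(T,1)=0,\\
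|\zeta-z_R|\lesssim(1+R)^{-1},\qquad\langle\kappa z-\zeta,\phi_d\rangle=0 .
\end{gather*}
Then $z=0$ and $b=0$.
\end{lem}

\begin{proof}
After mollifying in $T$, we may assume that all $T$-derivatives obey the same hypotheses. The equation then makes $z$ smooth. The bounded function $A=\langle z,\phi_d\rangle$ satisfies $A'=\langle\zeta,\phi_d\rangle=\kappa A$. Hence $A=0$ and $\zeta\perp\phi_d$.

Each $y=\p_T^j\zeta$, $j\ge0$, is bounded with its first derivatives, and
\[
y_{TT}+\cL y=0,\qquad y(T,0)=0,\qquad|y_T-y_R|\lesssim(1+R)^{-1}.
\]
For $T_1>T$, the energy identity on a triangle reads
\begin{equation}\label{eq:flux}
\begin{split}
&\int_0^{T_1-T}\big(y_T^2+y_R^2-Vy^2\big)(T,R)\,dR\\
&\qquad=\int_0^{T_1-T}\big((y_T-y_R)^2-Vy^2\big)(T_1-R,R)\,dR .
\end{split}
\end{equation}
The integrand on the right is $O((1+R)^{-2})$. So $y_T$ and $y_R$ are bounded in $L^2_{dR}$ for every $j$. In particular $\zeta_T$ solves the wave equation with values in $\mathrm{Dom}(\cL)\cap\phi_d^\perp$.

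Now take $y=\zeta_{TT}$, so that
\[
y(T)=\cos(T\sqrt\cL)\,\zeta_{TT}(0)-\sin(T\sqrt\cL)\sqrt\cL\,\zeta_T(0).
\]
By the Riemann--Lebesgue lemma, $y(T)\to0$ weakly as $T\to\infty$. The convergence is pointwise, since $y_R$ is bounded. The same is then true of
\[
(y_T-y_R)(T,R)=-\int_R^\infty V(R')\,y(T+R'-R,R')\,dR'.
\]
Letting $T_1\to\infty$ in \eqref{eq:flux}, dominated convergence gives $\|y_T\|_2^2+\langle\cL y,y\rangle=0$. Both terms are non-negative, so $\zeta_{TTT}=0$. As $\zeta$ is bounded, $\zeta_T=0$. Thus $\cL z=0$, and $Z(1)\ne0$ forces $z=0$. Finally $bZ=\zeta-z_R$ decays in $R$, so $b=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Differentiating $z(t,\mu)=0$ gives $bZ(1)=(\zeta+\dot\mu z_r)(t,\mu)$, whence $|b|\le3N$. Next differentiate $a$, insert \eqref{eq:sys} and integrate by parts, using $\cL\phi_d=-\kappa^2\phi_d$. The result is $\mu\dot a=-\kappa a-\int_0^tf\phi_d\,dr$, up to three kinds of terms. Those containing $\dot\mu$ are $O(\delta N)$. The boundary terms at $R=t/\mu\ge\delta^{-1}$, and the term $\kappa b\int_{t/\mu}^\infty Z\phi_d\,dR$, are $O(\delta N)$ by the decay of $\phi_d$. This proves \eqref{eq:ode}.

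\smallskip
{\bf Step 1}: \emph{Characteristics.} The functions $p_\pm=\zeta\pm z_r$ satisfy
\[
(\p_t\mp\p_r)p_\pm=G_\pm+f,\qquad G_\pm=\mu^{-2}V(R)z\mp b\mu^{-1}Z'(R),
\]
and $p_+=-p_-$ at $r=0$. Moreover
\begin{equation}\label{eq:G}
|G_\pm|\lesssim Nk_m(1+R)^{-1}.
\end{equation}
Tracing characteristics to $t=t_0$, with at most one reflection, gives
\[
\sup N\le N(t_0)+2\|f\|_*+2\sup_{\ell,\pm}\Big|\int_\ell G_\pm\,dr\Big|,
\]
where $\ell$ runs over characteristic segments. On the ray $(t+s,r+s)$, $s\ge0$, we have $(r+s)/\mu(t+s)\ge\min(R,\delta^{-1})$. So \eqref{eq:k} and \eqref{eq:G} also give
\begin{equation}\label{eq:in}
|p_-(t,r)|\le N(t_0)+\|f\|_*+C\big((1+R)^{-1}+\delta\big)\sup N .
\end{equation}

\smallskip
{\bf Step 2}: \emph{Localisation.} If \eqref{eq:key} fails, there is a sequence of intervals, scales and solutions with
\[
\sup N=1,\qquad\delta+N(t_0)+\|f\|_*+\sup|a|\to0 .
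\]
By Step 1 there are segments $\ell_j$ with $|\int_{\ell_j}G_\pm\,dr|\ge\frac13$. By \eqref{eq:k} and \eqref{eq:G}, the region $R>A$ contributes at most $\frac16$ to $\int_{\ell_j}|G_\pm|\,dr$, for a large fixed $A$. Shorten $\ell_j$ so that $R\le A$ at both endpoints and
\begin{equation}\label{eq:low}
\Big|\int_{\ell_j}G_\pm\,dr\Big|\ge\frac16 .
\end{equation}
Let $s_j$ be the least time on $\ell_j$ and $\mu_j=\mu(s_j)$. Once $\delta A\le\frac12$, both $t-s_j$ and $r$ are at most $2A\mu_j$ on $\ell_j$.

\smallskip
{\bf Step 3}: \emph{Passage to the limit.} For $0\le T\le T_j:=(t_0-s_j)/\mu_j$ put
\[
z_j(T,R)=\mu_j^{-1}z(s_j+\mu_jT,\mu_jR),\qquad b_j(T)=b(s_j+\mu_jT).
\]
The range of $R$ exhausts $[0,\infty)$, and $\mu(s_j+\mu_jT)/\mu_j\to1$ locally uniformly. Along a subsequence $T_j\to T_\infty$, which is positive by \eqref{eq:low}. We may also assume that the uniformly Lipschitz $z_j$ converge locally uniformly, and that the $b_j$ converge weak-$*$. The rescaled sources tend to zero in $L^\infty_TL^1_R$.

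If $T_\infty<\infty$, the limit has zero Cauchy data there, because $N(t_0)\to0$, and we extend it by zero. In either case it satisfies the hypotheses of Lemma~\ref{lem:liou}, the last two by \eqref{eq:in} and $\sup|a|\to0$. So both limits vanish. After rescaling, the integral in \eqref{eq:low} pairs $z_j$ and $b_j$ with functions converging in $L^1$ on a bounded interval, along a further subsequence. It therefore tends to zero, a contradiction.
\end{proof}

\section{Construction of the perturbed solutions}

We return to $m=t^{\frac{1+\nu}2}$, which is $2t_0^\nu$-slow. Let $X$ be the space of continuous $v$ on $K$ with finite norm
\[
\|v\|_X=\sup_K\frac{\mu+r}{tr}\,|v| .
\]
For continuous $g$ consider the problem
\begin{equation}\label{eq:lin}
v_{tt}-v_{rr}-5W_\lambda^4v=g,\qquad v(t,0)=0,\qquad v[t_0]=d+\alpha e_++\beta e_0 .
\end{equation}
Write $v=n(t)Z(r/\mu)+z$ with $n=v(t,\mu)/Z(1)$. Then \eqref{eq:sys} holds with
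\[
b=\dot n,\qquad\zeta=v_t-n\p_t[Z(r/\mu)],\qquad f=g-\p_t\big(n\p_t[Z(r/\mu)]\big),
\]
and \eqref{eq:Q} gives
\begin{equation}\label{eq:fg}
|f-g|\lesssim t^\nu\big(|\dot n|+|n|/t\big)k_m .
\end{equation}

\begin{prop}\label{prop:lin}
Let $d\in\cD$ and $\|g\|_*<\infty$ on $K$. There is exactly one pair $(\alpha,\beta)$ for which the solution of \eqref{eq:lin} has $\sup N<\infty$ and $n(0+)=0$. The triple $(v,\alpha,\beta)$ is linear in $(d,g)$, and
\begin{equation}\label{eq:linest}
\sup N+\|v\|_X+|\alpha|+|\beta|\le C\|g\|_*+C_{t_0}\|d\| .
\end{equation}
\end{prop}

\begin{proof}
We first prove \eqref{eq:linest} on $K_{t_1}$, assuming $a(t_1)=n(t_1)=0$. Let $\bar N=\sup N$ and $E=\|g\|_*+t_0^\nu\bar N$. Since $|\dot n|\le3\bar N$, we have $|n|\le3t\bar N$. Thus $\|v\|_X\lesssim\bar N$, and $\|f\|_*\lesssim E$ by \eqref{eq:fg}. Integrating \eqref{eq:ode} upward from $t_1$ gives $\sup|a|\lesssim E$. At $t=t_0$, by the choice of $e_0$ and $e_+$,
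\[
(n,z_r,\zeta)=(\beta,0,-\alpha\phi_d)+O_{t_0}(\|d\|).
\]
Hence $N(t_0)+|\alpha|\le C|a(t_0)|+C_{t_0}\|d\|$. Now \eqref{eq:key} yields $\bar N\le CE+C_{t_0}\|d\|$, and \eqref{eq:linest} follows for small $t_0$.

The same argument works on $K$ if $\bar N<\infty$ and $n(0+)=0$, since $a$ is then bounded and $\int_0dt/\mu=\infty$. This proves uniqueness, and linearity will follow from it.

Taking $d=g=0$ shows that the affine map $(\alpha,\beta)\mapsto(a(t_1),n(t_1))$ is injective, hence onto $\R^2$. Its zeros are bounded uniformly in $t_1$. Any limit point as $t_1\to0$ is the required pair.
\end{proof}

\begin{prop}\label{prop:stable}
There are Lipschitz functions $\alpha(d),\beta(d)$ near $0\in\cD$, vanishing at $0$, such that the solution $U$ with perturbation $d+\alpha(d)e_++\beta(d)e_0$ exists in $K$ and
\[
|U-u_\nu|\le\frac t{\mu+r},\qquad\cE(U-u_\nu,t)\lesssim t^{1-\nu}.
\]
For small $s,s'$ we have $\beta(d+se_0+s'e_+)=\beta(d)-s$.
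\end{prop}

\begin{proof}
We solve \eqref{eq:lin} with $g=g(v)=r[(u_\nu+v/r)^5-u_\nu^5]-5W_\lambda^4v$. If $\|v\|_X\le1$, then $|\eta|+|v|/r\lesssim W_\lambda$. So by \eqref{eq:Q} and \eqref{eq:eta},
\[
t\,|\p_vg|\lesssim tW_\lambda^3\Big(|\eta|+\frac t{\mu+r}\Big)\lesssim\big(t^\nu+t^{\frac{1-3\nu}2}\big)k_m .
\]
On the unit ball of $X$, \eqref{eq:k} now gives
\[
\|g(v)-g(v')\|_*\lesssim\big(t_0^\nu+t_0^{\frac{1-3\nu}2}\big)\|v-v'\|_X .
\]
Choose $t_0$ and then $\|d\|$ small. By \eqref{eq:linest}, the map sending $v$ to the solution with source $g(v)$ is a contraction of that ball. Its fixed point and the associated $\alpha,\beta$ are Lipschitz in $d$. Adding $se_0+s'e_+$ to $d$ leaves the map unchanged and shifts $(\alpha,\beta)$ by $(-s',-s)$.

Put $U=u_\nu+v/r$. From $N\lesssim1$ and $|n|\lesssim t$ we get $|v_t|+|v_r|+|v|/r\lesssim t/(\mu+r)$. Hence $\cE(v/r,t)\lesssim t^2/\mu=t^{1-\nu}$.
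\end{proof}

For Theorem~\ref{thm:A}(a) only the coefficient of $e_+$ is at our disposal. When $\beta(d)\ne0$ we use it to push the solution below $U$.

\begin{prop}\label{prop:exist}
There is $M=M(t_0)$ such that, for small $d$, the solution $u$ with perturbation $d+(\alpha(d)-M|\beta(d)|)e_+$ exists in $K$ and satisfies $|u(t,t)|\lesssim m/t$.
\end{prop}

\begin{proof}
If $d$ is small depending on $M$, both $u$ and $U$ are within distance $1$ of $u_\nu$ on $K_{t_0/2}$. The difference $h=U-u$ satisfies \eqref{eq:comp} with
\[
h_0=r^{-1}S(\beta e_0+M|\beta|e_+)\ge-C_{t_0}|\beta| .
\]
Hence $h\ge-C_{t_0}|\beta|$ on $K_{t_0/2}$, with a constant independent of $M$.

For $r\le t\le t_0/2$, the function $r^{-1}Se_+$ is the mean of $\phi_d(\lambda(t_0)\,\cdot)$ over $[t_0-t-r,t_0-t+r]$. The right half of this interval lies in $[t_0/2,t_0]$, so the mean is at least some $c_{t_0}>0$. For large $M$ it follows that $h_0+\cI(1_{t'\ge t_0/2}\,qh)\ge0$ when $t\le t_0/2$. The Neumann series then gives $u\le U$ there. Lemma~\ref{lem:one}(c) bounds $u$ from below, and both claims follow.
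\end{proof}

\section{Modulation of the scale; solutions which collapse too early}

\begin{prop}\label{prop:early}
There is $L=L(t_0)$ such that for all small $c>0$ and $\|d\|<c/L$ there exist $\alpha_*\in\R$ and $t_*\in(0,t_0)$ with the following property. The solution $u_*$ with perturbation $d-ce_0+\alpha_*e_+$ exists in $K\cap\{t>t_*\}$, and
\begin{equation}\label{eq:dec}
ru_*=Q_{\tm(t)}+r\eta+z,\qquad|z_r|+|r\p_t(u_*-u_\nu)|\lesssim m/t,
\end{equation}
where $\tm>0$ and $\tm(t)\to0$ as $t\downarrow t_*$.
\end{prop}

\begin{proof}
{\bf Step 1}: \emph{Decomposition.} Let $u$ have perturbation $d-ce_0+\alpha e_+$, and let $v=r(u-u_\nu)$. Put $z=v+Q_m-Q_{\tm}$, and determine $\tm=m+n$ by $z(t,\tm^2)=0$. The derivative of this condition with respect to $\tm$ is $2\tm z_r-Z(1)$. So the implicit function theorem provides $\tm$ at $t_0$, and continues it as a $C^1$ function while $\tm>0$ and $\tm|z_r|$ is small.

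Abbreviate $W=Q_m/r$, $Z=\p_mQ_m$, $k=k_m$, and let $\tilde W,\tilde Z,\tilde k$ be the same functions for $\tm$. Then \eqref{eq:sys} holds \emph{for the scale $\tm$}, with $b=\dot n$, $\zeta=v_t-\dot m(\tilde Z-Z)$ and $f=f_1+f_2-f_3$, where
\begin{align*}
f_1&=r\big[(\tilde W+\eta+z/r)^5-(\tilde W+\eta)^5\big]-5\tilde W^4z,\\
f_2&=r\big[(\tilde W+\eta)^5-\tilde W^5\big]-r\big[(W+\eta)^5-W^5\big],\\
f_3&=\ddot m(\tilde Z-Z)+\dot m^2\big(\p_m^2Q_{\tm}-\p_m^2Q_m\big)+\dot m\dot n\,\p_m^2Q_{\tm}.
\end{align*}
At $t_0$ we have $z=d_0-(c+n)Z+O_{t_0}(n^2)$ in $C^1$, with $n=O_{t_0}(c)$. Therefore
\begin{equation}\label{eq:init}
(n,z_r,\zeta)=\big(-c,0,-\alpha\phi_d(\lambda(t_0)r)\big)+O_{t_0}(\|d\|+c^2).
\end{equation}
The error is independent of $\alpha$, and it is at most $c/4$ for $L$ large and $c$ small.

Put $\omega(t)=c\,t^{\frac\nu2-1}$. By \eqref{eq:init}, $a(t_0)$ is affine in $\alpha$ with slope close to $1$. So $J=\{\alpha:|a(t_0)|\le\omega(t_0)\}$ is a compact interval, and $N(t_0)\lesssim\omega(t_0)$ for $\alpha\in J$.

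\smallskip
{\bf Step 2}: \emph{Bootstrap.} Let $\alpha\in J$. Assume that on $[t_1,t_0]$ the decomposition exists, with $\tm>0$ and
\begin{equation}\label{eq:boot}
|a|\le2\omega,\qquad N\le C_1\omega .
\end{equation}
Here $C_1$ is a large constant, and $t_0$ is small depending on $C_1$. As in \eqref{eq:ode}, differentiating the constraint gives
\[
\dot n\big(Z(1)-2\tm z_r\big)=\zeta+2\tm\dot mz_r\qquad\text{at }r=\tm^2 .
\]
As long as
\begin{equation}\label{eq:n}
-2c\le n\le-c/2,
\end{equation}
we have $\tm\le m$ and $c\le2m$. Hence $N\le C_1\omega\le m/t$, $\tm N\le t^\nu$ and $|\dot n|\le3N$. Since $\int_0^{t_0}\omega\,dt\lesssim c\,t_0^{\nu/2}$, the bounds \eqref{eq:n} persist on $[t_1,t_0]$. In particular $|\p_t\tm|\lesssim m/t$, and $\tm$ is $Ct_0^\nu$-slow.

We estimate $f$. As $|\eta|+|z|/r\lesssim m/t$ and $k\gtrsim t^{\nu-1}$,
\[
|f_1|\lesssim Nr\big(\tilde W^3m/t+(m/t)^4\big)\lesssim t^\nu N(\tilde k+k).
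\]
If $\tm\ge m/2$, the mean value theorem and \eqref{eq:eta} give $|f_2|\lesssim|n|W^3|\eta|\lesssim|n|t^{\nu-1}k$. If $\tm<m/2$, then $m\le2|n|$. Using $\tm^2(m^2+r)\le m^2(\tm^2+r)$, we find in this case
\[
|f_2|\lesssim r(W^4+\tilde W^4)|\eta|\lesssim m^3t^{-2}(k+\tilde k)\lesssim|n|t^{\nu-1}(k+\tilde k).
\]
In the same two cases \eqref{eq:Q} gives $|\p_m^jQ_{\tm}-\p_m^jQ_m|\lesssim|n|m^{2-j}(k+\tilde k)$ for $j=1,2$. So
\[
|f_3|\lesssim\big(t^{\nu-1}|n|+t^\nu N\big)(k+\tilde k).
\]
Altogether $|f|\lesssim t^{\nu/2}\omega\,(k+\tilde k)$, with a constant independent of $C_1$.

Since $\omega$ is decreasing, \eqref{eq:k} gives $\|f\|_*\lesssim t_0^{\nu/2}\omega(t)$ on $K_t$. Proposition~\ref{prop:key}, applied on $K_t$, now yields for large $C_1$
\begin{equation}\label{eq:imp}
N\le\tfrac12C_1\omega,\qquad|\tm^2\dot a+\kappa a|\lesssim t_0^{\nu/2}\omega .
\end{equation}
Also $\tm^2|\dot\omega|\le t^\nu\omega$. So wherever $|a|\ge\omega$, the ratio $|a|/\omega$ strictly increases as $t$ decreases.

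\smallskip
{\bf Step 3}: \emph{Shooting.} Let $J_\pm$ be the set of $\alpha\in J$ for which $\pm a>\omega$ occurs while \eqref{eq:boot} is still in force. By the monotonicity just noted, these sets are disjoint and each contains an endpoint of $J$. By \eqref{eq:imp} and continuous dependence, they are open in $J$. So some $\alpha_*\in J$ lies in neither.

For this value let $t_*$ be the infimum of the admissible $t_1$. On $(t_*,t_0]$ we have $|a|\le\omega$ and $N\le\frac12C_1\omega$. By \eqref{eq:n}, $m(t_*)\ge c/2$, so $t_*>0$. The function $\tm$ is Lipschitz and has a limit at $t_*$. If this limit were positive, the solution would stay bounded, and the solution, the decomposition and \eqref{eq:boot} would all extend past $t_*$. So the limit is zero. The bounds in \eqref{eq:dec} follow from $N\le m/t$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
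With $D$ from Lemma~\ref{lem:data}, define
\[
\gamma_2(\bx)=\beta(D\bx),\qquad\gamma_1(\bx)=\alpha(D\bx)-M|\gamma_2(\bx)| .
\]
These functions are Lipschitz and vanish at $0$. Proposition~\ref{prop:exist} and Lemma~\ref{lem:ext} give the solution on $(0,t_0]\times\R^3$. Its data lie in $H^{1+\frac\nu2-}_{loc}\times H^{\frac\nu2-}_{loc}$, and by Lemma~\ref{lem:ext} it stays in that space. This proves (a).

We have $\gamma_2(\bx+s\bx^0)=\gamma_2(\bx)-s$. So $\{\gamma_2=0\}$ is a Lipschitz graph over a closed complement of $\bx^0$. On it, $\tilde u$ agrees in $K$ with the solution $U$ of Proposition~\ref{prop:stable}. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mathcal O$ consist of all $\bx=\bx'-c\bx^0$ with $c>0$ small and $\|D\bx'\|<c/L$. This set is open and accumulates at $0$. For $\bx\in\mathcal O$ and any $x_{1d}$, the perturbation is $D\bx'-ce_0+\alpha e_+$ for some $\alpha\in\R$. Let $u_*,\alpha_*,t_*$ be given by Proposition~\ref{prop:early} with $d=D\bx'$.

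Suppose that $\tilde u$ exists on $(0,t_0]$. By Lemma~\ref{lem:bdd} it is bounded on each $K_t$, whereas $\sup_{r\le t}u_*(t,r)\to\infty$ as $t\downarrow t_*$. By monotonicity in $\alpha$, we must have $\alpha<\alpha_*$, and then $\tilde u\le u_*$ for $t>t_*$.

Fix $0<r\le t\le t_*$ and $t_2\in(t_*,t_0)$. In the Duhamel formula for $\tilde u(t,r)$, replace $\alpha$ by $\alpha_*$, and replace $\tilde u^5$ by $u_*^5$ for $t'>t_2$. Both changes increase the result, so
\[
\tilde u\le r^{-1}w+\cI(1_{t'\le t_2}\tilde u^5),
\]
where $w$ is the free wave with data $(ru_*)[t_2]$ at time $t_2$. By \eqref{eq:dec}, these data are
\[
(Q_{\tm(t_2)},0)+\big((ru_\nu)[t_2]-(Q_{m(t_2)},0)\big)+\big(z,r\p_t(u_*-u_\nu)\big)(t_2).
\]
The first pair contributes at most $\sqrt3\,\tm(t_2)$ to $w$. The others contribute $O(rm(t)/t)$, by Lemma~\ref{lem:one}(a) and \eqref{eq:dec}. Letting $t_2\downarrow t_*$, we obtain
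\[
\tilde u\le Cm/t+\cI(1_{t'\le t_*}\tilde u_+^5).
\]
Lemma~\ref{lem:one}(b) gives $\tilde u\le2Ct^{\frac{\nu-1}2}$ for $r\le t\le t_*$.

Finally let $t\tilde\lambda(t)\to\infty$. On the ball $r\le1/\tilde\lambda$ we have $W_{\tilde\lambda}\gtrsim\tilde\lambda^{1/2}\gg t^{-1/2}$. So $W_{\tilde\lambda}-\tilde u\gtrsim\tilde\lambda^{1/2}$ there for small $t$, and $\int_{|x|\le t}(\tilde u-W_{\tilde\lambda})^6\,dx\gtrsim1$.
\end{proof}

\begin{rem}
If $\bx$ and $x_{1d}$ are both small, Lemma~\ref{lem:one}(c) upgrades the bound to $|\tilde u|\lesssim t^{\frac{\nu-1}2}$. Then $\tilde u-W_{\tilde\lambda}$ varies by $\gtrsim\tilde\lambda^{1/2}$ between $r=1/\tilde\lambda$ and $r=t$. By Cauchy--Schwarz, the gradient part of $\cE$ alone stays away from zero.
\end{rem}

\end{document}
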